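\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemmaA}{Lemma}
\renewcommand{\thelemmaA}{A\arabic{lemmaA}}
\newtheorem{lemmaB}{Lemma}
\renewcommand{\thelemmaB}{B\arabic{lemmaB}}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathrm S^2}
\newcommand{\Hy}{\mathrm H^2}
\newcommand{\En}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\Ad}{Ad}
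\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\ind}{ind}

\title{On the Morse Index of Closed Elastic Curves\\ in the Sphere and in the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bending energy of closed curves of fixed length in the 2-sphere and in the hyperbolic plane. For every length, the closed critical curves are enumerated by pairs of integers, and the Morse index of each is computed. This gives the complete list of stable closed elasticae and the minimizer in every regular homotopy class. In the hyperbolic plane, each class contains exactly one stable curve of each length. In the sphere, each class contains infinitely many, and at most one of them is noncircular.

\medskip\noindent
\emph{Key words:} elastic curves; space forms; Killing fields; monodromy; closing conditions; Morse index; stability

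\noindent
\emph{2020 Mathematics Subject Classification:} 53A04; 58E10; 49Q10
\end{abstract}

\section{Introduction}

Elastic curves are the critical points of the bending energy
\[
\En(\gamma)=\int_\gamma\kappa^2\,\dd s
\]
among curves of given length. On a surface of constant curvature their equations can be integrated by elliptic functions, as shown by Langer and Singer~\cite{LS84} and by Bryant and Griffiths~\cite{BG}. Closed elastic curves also matter in surface theory. Those of the hyperbolic plane $\Hy$ generate the constrained Willmore tori of revolution, and those of the sphere $\Sp$ lift to constrained Willmore Hopf tori~\cite{BPP,He,Pi}.

Explicit formulas for a critical curve do not tell whether it is a local minimum. In the Euclidean plane this question was answered by Langer and Singer~\cite{LS85} (see also~\cite{AKS,Sa}). The stable closed elasticae are the circle, covered any number of times, and the figure eight, covered once. So there is exactly one in each regular homotopy class.

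On curved surfaces, stability was first studied in~\cite{LS84,LS87}. There the problem is no longer scale invariant, and the figure eight is replaced by infinitely many families of curves, which appear and disappear as the length varies. Much is known about the existence of these curves~\cite{He,KSS,LS84,LS87,MS,St}. Their stability has been decided in particular cases. These include circles~\cite{AGM,KL,LS84} and, in the language of constrained Willmore surfaces, the profile curves of the two-lobed Delaunay tori~\cite{HHN}. To our knowledge, neither the complete list of stable curves of given length nor the Morse index of the general closed elastica has been determined, in $\Sp$ or in $\Hy$.

This paper solves both problems, for all lengths. Its content is as follows. We write the length as $2\pi l$.

Section~\ref{s:prel} collects known material: the second variation, the conserved momentum of an elastica, and the two types of noncircular solutions, orbitlike and wavelike.

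In Section~\ref{s:closed}, we pair the derivative of the monodromy with the momentum. The result is the derivative of the bending energy over one period, which has a sign. Hence the closing condition is monotone when the length is fixed. This leads to Theorem~\ref{thmA}, the first main result, which labels the noncircular closed elasticae of length $2\pi l$ as $\mathrm O_{m,n}$ and $\mathrm W_{m,n}$, where $m$ and $n$ are integers subject to elementary inequalities. The existence statements overlap with the literature cited above. What we need is uniqueness at each length and the exact range of lengths.

In Section~\ref{s:index}, the same pairing shows that every noncircular closed elastica is nondegenerate modulo isometries. Its index is therefore constant along its family, and can be found where the family meets a circle or a geodesic. Theorem~\ref{thmB}, the second main result, states that the index is $2|m-n|-2$, except for the orbitlike curves of the sphere, where it is $2|m-n|-1$.

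Section~\ref{s:stable} contains the third main result, Theorem~\ref{thmC}. In $\Hy$, the unique stable curve of rotation index $m\ge1$ is the $m$-fold circle if $l^2\le 2m+1$, and a curve with $m+1$ lobes otherwise. For rotation index zero it is a figure eight. In $\Sp$, the stable curves are the geodesics, the $m$-fold circles with $l^2\le 2m-1$, and one wavelike curve with $n$ periods for each positive integer $n$ such that $|n-l|<1$. We end with the index of the free elasticae and a sharp lower bound for $\En$ in $\Hy$ in terms of the rotation index.

\section{Preliminaries}\label{s:prel}

\subsection{Elastic curves and the second variation}

Let $\Sigma_G$ be the oriented, complete, simply connected surface of constant curvature $G\in\R$, so that $\Sp=\Sigma_1$ and $\Hy=\Sigma_{-1}$. Curves are immersed and parametrized by arc length $s$, with positive frame $(T,N)$ and signed curvature $\kappa$. A closed curve of length $L$ is defined on $\R/L\Z$, and multiple covers are allowed. Two curves are \emph{equivalent} if they differ by an isometry and a substitution $s\mapsto\pm s+s_0$.

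For a variation with velocity $uT+\varphi N$ one has (cf.~\cite{LS84})
\begin{equation}\label{var}
\delta(\dd s)=(u'-\kappa\varphi)\,\dd s,\qquad
\delta\kappa=\varphi''+(\kappa^2+G)\varphi+\kappa'u .
\end{equation}
It follows that a closed curve is critical for $\En$ at fixed length if and only if, for some constant $a$,
\begin{equation}\label{EL}
\kappa''+\tfrac12\kappa^3+a\kappa=0 .
\end{equation}
Any curve satisfying \eqref{EL} is called an \emph{elastica}. The left-hand side of \eqref{EL} is half the $L^2$-gradient of $\En+\lambda L$, where $\lambda=2(G-a)$. The elastica is \emph{free} if $a=G$, and \emph{noncircular} if $\kappa$ is not constant.

Let $\J\varphi$ be the linearization of the left-hand side of \eqref{EL} at an elastica, with $a$ fixed. It does not depend on $u$, so we may compute it locally with $u'=\kappa\varphi$. Arc length is then preserved, and
\begin{equation}\label{factor}
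\J\varphi=\D\big(\varphi''+(\kappa^2+G)\varphi+\kappa'u\big),\qquad
\D=\partial_s^2+\tfrac32\kappa^2+a .
\end{equation}
Since $\D\kappa'=0$, this expands to the symmetric operator
\begin{equation}\label{Jac}
\J\varphi=\varphi''''+\big((\tfrac52\kappa^2+a+G)\varphi'\big)'
+\big(3\kappa'^2+4\kappa\kappa''+(\tfrac32\kappa^2+a)(\kappa^2+G)\big)\varphi .
\end{equation}
The Hessian of $\En+\lambda L$ at a closed elastica is $2\langle\J\varphi,\varphi\rangle$, where $\langle\cdot,\cdot\rangle$ is the $L^2$ product.

\begin{Definition}
The \emph{index} and the \emph{nullity} of a nongeodesic closed elastica are those of the form $\langle\J\varphi,\varphi\rangle$ on
\[
V=\big\{\varphi\in W^{2,2}(\R/L\Z)\mid\langle\kappa,\varphi\rangle=0\big\}.
\]
The curve is \emph{stable} if its index is zero. Closed geodesics have zero energy and are also called stable.
\end{Definition}

\subsection{Killing fields and the momentum}

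The covariant derivative of a Killing field $X$ is a function $w$ times the rotation by $\pi/2$. Writing $X=uT+\varphi N$ along a curve identifies the Killing fields with the solutions of
\begin{equation}\label{Kill}
u'=\kappa\varphi,\qquad \varphi'=w-\kappa u,\qquad w'=-G\varphi .
\end{equation}
The function $B(X,X)=w^2+G|X|^2$ is constant on $\Sigma_G$ and defines an invariant symmetric bilinear form $B$. If $R_x$ is the Killing field with $R_x(x)=0$ and $w(x)=1$, then
\begin{equation}\label{pair}
B(R_x,X)=w_X(x).
\end{equation}
Suppose that $G\neq0$ and $X\neq0$. The eigenvalues of $\operatorname{ad}X$ are $0$ and $\pm\sqrt{-B(X,X)}$. The field $X$ generates rotations, parabolic motions or hyperbolic translations according as $B(X,X)$ is positive, zero or negative. The orientation-preserving isometries that preserve $X$ are exactly the elements $\exp(tX)$.

Equation \eqref{EL} has the first integral $b=\kappa'^2+\frac14\kappa^4+a\kappa^2$. It also implies that
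\begin{equation}\label{mom}
(u,\varphi,w)=\big(\tfrac12\kappa^2+a-G,\ \kappa',\ -G\kappa\big)
\end{equation}
solves \eqref{Kill}.

\begin{Definition}
The Killing field $\mu$ given by \eqref{mom} is the \emph{momentum} of the elastica.
\end{Definition}

Up to a factor, this is the field found in~\cite{LS84} (see also~\cite{BG}). With $P=(G-a)^2+b$, we have
\begin{equation}\label{norm}
B(\mu,\mu)=GP,\qquad |\mu|^2=P-G\kappa^2\quad\text{along the curve}.
\end{equation}

\subsection{Orbitlike and wavelike elasticae}

We use the standard notation and identities for elliptic functions~\cite{BF}. The modulus is $k$, the complete integrals are $K$ and $E$, and $k_c=\sqrt{1-k^2}$. Up to sign and translation of $s$, the solutions of \eqref{EL} with least period $2\pi$ form two families, parametrized by $k\in(0,1)$. Putting $e=\int_0^{2\pi}\kappa^2\dd s$, they are:
\[
\begin{array}{l|ccccc}
 & r & \kappa & a & b & e\\ \hline
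\text{orbitlike} & K/\pi & 2r\dn(rs) & -r^2(2-k^2) & -4r^4k_c^2 & 8rE\\[2pt]
\text{wavelike} & 2K/\pi & 2rk\cn(rs) & r^2(1-2k^2) & 4r^4k^2k_c^2 & 16r(E-k_c^2K)
\end{array}
\]
Both families extend analytically to $k=0$. There $(\kappa,a)=(1,-\frac12)$ in the first case and $(\kappa,a)=(0,1)$ in the second. In the orbitlike case,
\begin{equation}\label{Pfac}
P=(G+\eta_+^2)(G+\eta_-^2),\qquad \eta_\pm=r(1\pm k_c).
\end{equation}
In the wavelike case, $P>0$ unless $(k,G)=(0,1)$, and $P=r^4$ when $G=0$.

\begin{Lemma}\label{l:e}
In both families, $\partial_ke>0$ on $(0,1)$. The functions $\eta_-$ and $\eta_+$ are strictly increasing, from $0$ to $\infty$ and from $1$ to $\infty$ respectively.
\end{Lemma}

\begin{proof}
In the wavelike case, use $\partial_kK>0$ and $\partial_k(E-k_c^2K)=kK$. In the orbitlike case, $\partial_k(KE)=(E^2-k_c^2K^2)/(kk_c^2)$. This is positive, because $\dn(K-x)=k_c/\dn x$ gives
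\[
2E=\int_0^K\big(\dn^2x+k_c^2\dn^{-2}x\big)\dd x>2k_cK .
\]
The claim on $\eta_-$ is clear. By Landen's transformation, $\eta_+=\frac2\pi K\big(\frac{1-k_c}{1+k_c}\big)$.
\end{proof}

\begin{Definition}
For either type, the \emph{normalized elastica} with parameters $(k,G)$ is the curve $\gamma\colon\R\to\Sigma_G$ with the above curvature and a fixed initial frame. Its \emph{monodromy} is the orientation-preserving isometry $M$ such that $M\gamma(s)=\gamma(s+2\pi)$.
\end{Definition}

Consider a noncircular closed elastica of length $2\pi l$ in $\Sigma_{\pm1}$, along which $\kappa$ runs through $n$ least periods. Multiplying all lengths by $n/l$ turns it into a normalized elastica, taken on $\R/2\pi n\Z$, such that
\begin{equation}\label{closing}
G=\pm\, l^2/n^2,\qquad M^n=\mathrm{id}.
\end{equation}
Thus, for given $l$ and $n$, the equivalence classes of each type correspond bijectively to the solutions $k\in(0,1)$ of \eqref{closing}.

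\section{Closed elasticae of prescribed length}\label{s:closed}

\subsection{Closing conditions}

\begin{thmx}\label{thmA}
Up to equivalence, the noncircular closed elasticae of length $2\pi l$ are the following, with exactly one curve for each admissible pair of positive integers $(m,n)$:
\[
\begin{array}{llll}
\text{in }\Sp\colon & \mathrm O_{m,n}, & m>n, & m-n<l<\sqrt{m^2-n^2},\\[2pt]
 & \mathrm W_{m,n}, & m>n, & |m-2n|<l<m;\\[4pt]
\text{in }\Hy\colon & \mathrm O_{m,n}, & m<n, & l>\sqrt{n^2-m^2},\\[2pt]
 & \mathrm W_{m,n}, & m=2n, & l>0 .
\end{array}
\]
The curves $\mathrm O_{m,n}$ are orbitlike and the curves $\mathrm W_{m,n}$ are wavelike. The curvature has $n$ periods, and the monodromy is a rotation by $2\pi m/n$.
\end{thmx}

\begin{proof}
We solve \eqref{closing} in three steps, each built around one lemma. Unless stated otherwise, $G\neq0$.

\medskip\noindent\textbf{Step 1.} We differentiate the monodromy.

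The functions \eqref{mom} are $2\pi$-periodic, so $M$ preserves $\mu$. Hence $M=\exp(t\mu)$ for some $t$, provided $\mu\ne0$. If $\mu$ has no zero on the curve, we may take
\begin{equation}\label{t}
t=\int_0^{2\pi}\frac{\frac12\kappa^2+a-G}{P-G\kappa^2}\,\dd s .
\end{equation}
Indeed, the 1-form dual to $\mu/|\mu|^2$ is closed and takes the value $1$ on $\mu$. Its periods are periods of the flow of $\mu$, and \eqref{t} is its integral along $\gamma|_{[0,2\pi]}$.

If $GP<0$, then $t$ is unique. We put $\theta=t\sqrt{-GP}$, so that $\Ad M$ has eigenvalues $1$ and $\mathrm e^{\pm\theta}$. If $GP>0$, we write
\[
M=\exp(2\pi\nu\rho),\qquad \rho=-\sgn(G)\,\mu/\sqrt{GP}.
\]
This defines the \emph{rotation number} $\nu$ modulo $1$, and $\Ad M$ has eigenvalues $1$ and $\mathrm e^{\pm2\pi\mathrm i\nu}$.

\begin{lemmaA}\label{A1}
For fixed $G$ and $0<k<1$,
\begin{equation}\label{mono}
\partial_k\nu=\frac{\sqrt{G/P}}{4\pi}\,\partial_ke>0\quad\text{if }GP>0,\qquad
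\partial_k\theta=-\frac{\sqrt{-G/P}}{2}\,\partial_ke<0\quad\text{if }GP<0 .
\end{equation}
\end{lemmaA}

\begin{proof}[Proof of Lemma~\ref{A1}]
Let $F(s)$ be the isometry that carries the initial frame to the frame at $s$. Then $F^{-1}F'=X_0+\kappa R_{\gamma(0)}$, where $X_0$ depends on neither $s$ nor $k$. Therefore $\big((\partial_kF)F^{-1}\big)'=(\partial_k\kappa)R_{\gamma(s)}$. Since $M=F(2\pi)$, formulas \eqref{pair} and \eqref{mom} give
\[
B\big((\partial_kM)M^{-1},\mu\big)=-G\int_0^{2\pi}\kappa\,\partial_k\kappa\,\dd s=-\tfrac12G\,\partial_ke .
\]
On the other hand, $(\partial_kM)M^{-1}=\int_0^1\Ad(\exp(xt\mu))\,\partial_k(t\mu)\,\dd x$. So the left-hand side equals $B(\partial_k(t\mu),\mu)=G(P\partial_kt+\frac12t\partial_kP)$. It follows that
\begin{equation}\label{dt}
\partial_k\big(t\sqrt{|P|}\big)=-\frac{\sgn(P)\,\partial_ke}{2\sqrt{|P|}} .
\end{equation}
The case $GP<0$ occurs only for $G<0<P$. Now \eqref{mono} follows from \eqref{dt} and Lemma~\ref{l:e}.
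\end{proof}

We shall use two further observations.

First, let $k\to1$, with $G$ bounded. In both families $r\to\infty$, $a/r^2\to-1$, $P/r^4\to1$, $\kappa^2\le4r^2$ and $e=O(r)$. So \eqref{t} applies for $k$ close to $1$, and it gives
\begin{equation}\label{limit}
t\sqrt P\longrightarrow-2\pi,\qquad\text{uniformly for bounded }G .
\end{equation}

Second, the trace of $\Ad M$ is computed from the linear system \eqref{Kill}, so it is continuous on $[0,1)\times\R$. Suppose that a real lift of $\nu$ is given on a domain. Consider a boundary point at which the domain is locally connected and this trace equals $3$. Then $\cos2\pi\nu\to1$ at that point, so $\nu$ extends continuously to it, with an integer value.

\medskip\noindent\textbf{Step 2.} We treat the sphere.

For $G>0$ we have $GP>0$, except at the wavelike point $(k,G)=(0,1)$. In both families the parameter domain is simply connected, so $\nu$ has a real analytic lift.

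\begin{lemmaA}\label{A2}
The lifts can be chosen so that, for each $G>0$, the map $k\mapsto\nu$ is an increasing bijection of $(0,1)$ onto
\[
\big(\sqrt{1+G},\ 1+\sqrt G\big)\quad\text{(orbitlike)},\qquad
\big(1+|1-\sqrt G|,\ 2+\sqrt G\big)\quad\text{(wavelike)}.
\]
\end{lemmaA}

\begin{proof}[Proof of Lemma~\ref{A2}]
For $k=0$, the curve is an orbit of a Killing field $X$ that restricts to $T$, and $M=\exp(2\pi X)$. In the orbitlike case $\mu=-GX$ and $P=G(1+G)$. So $\rho=X/\sqrt{1+G}$, and we can take
\begin{equation}\label{nu0}
\nu(0,G)=\sqrt{1+G}.
\end{equation}
In the wavelike case $\mu=(1-G)X$, and $\rho=\sgn(G-1)X/\sqrt G$. We take $\nu(0,G)=\sqrt G$ for $G>1$. At $(0,1)$ we have $M=\mathrm{id}$, so $\nu$ extends continuously, with value $1$. For $G<1$ we know that $\nu(0,G)\equiv-\sqrt G$ modulo $1$, and hence $\nu(0,G)=2-\sqrt G$. This gives the lower endpoints.

For the upper endpoints, fix $G_0>0$. Choose $k_*$ such that \eqref{t} applies on $[k_*,1)\times(0,G_0]$. On this set the continuous function $\nu+t\sqrt{GP}/2\pi$ takes integer values, so it is a constant $j$. To find $j$, put $k=k_*$ and let $G\to0$. Then $t\sqrt{GP}\to0$. Moreover, $G/P$ stays bounded on $[0,k_*]$ and tends to $0$ for each $k>0$. Integrating \eqref{mono}, we get $\nu(k_*,G)-\nu(0,G)\to0$. Thus $j=1$ in the orbitlike case and $j=2$ in the wavelike case. By \eqref{limit}, $\nu\to j+\sqrt G$ as $k\to1$. Monotonicity is Lemma~\ref{A1}.
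\end{proof}

The condition $M^n=\mathrm{id}$ means that $\nu=m/n$ for an integer $m$. Substituting $\sqrt G=l/n$ in Lemma~\ref{A2} gives the first two lines of the theorem.

\medskip\noindent\textbf{Step 3.} We treat the hyperbolic plane.

Let $G=-\eta^2$, with $\eta>0$. If $GP\le0$, then $M$ has finite order only when $M=\mathrm{id}$.

In the wavelike case, $GP<0$ for all $k$. By \eqref{t}, \eqref{mono} and \eqref{limit}, $\theta$ decreases strictly from $2\pi\eta$ to $-2\pi\eta$. So it has exactly one zero, and this gives the last line of the theorem.

In the orbitlike case, \eqref{Pfac} shows that $GP>0$ exactly on
\[
\Omega=\{(k,\eta)\mid 0\le k<1,\ \eta_-(k)<\eta<\eta_+(k)\}.
\]
This set is simply connected. The computation leading to \eqref{nu0} is valid for $-1<G<0$, and we use it to fix the lift of $\nu$ on $\Omega$. For fixed $\eta$, the set of $k$ with $(k,\eta)\in\Omega$ is an interval, with endpoints $k_1<k_2$. Here $\eta_-(k_2)=\eta$, while $k_1=0$ if $\eta\le1$ and $\eta_+(k_1)=\eta$ otherwise.

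\begin{lemmaA}\label{A3}
The map $k\mapsto\nu$ is an increasing bijection of $(k_1,k_2)$ onto $\big(\sqrt{\max(1-\eta^2,0)},\,1\big)$. For all other $k\in(0,1)$, the monodromy has infinite order.
\end{lemmaA}

\begin{proof}[Proof of Lemma~\ref{A3}]
Consider the boundary curves $\eta=\eta_\pm(k)$. Where $\eta>0$, the momentum is nonzero and null, so $\Ad M$ is unipotent. At $(k,\eta)=(0,0)$, the curve is the Euclidean unit circle and $M=\mathrm{id}$. Hence $\nu$ extends continuously to both boundary curves, and is a constant integer on each. By \eqref{nu0}, this integer is $0$ on $\eta=\eta_+$ and $1$ on $\eta=\eta_-$. The first claim follows from Lemma~\ref{A1}.

On $(k_2,1)$, and on $(0,k_1)$ if $k_1>0$, the function $\theta$ is strictly monotone. It tends to $0$ at $k_2$ and at $k_1$ respectively, because $\Ad M$ is unipotent there. So $\theta\neq0$ on these intervals.

Finally, suppose that $M=\mathrm{id}$ at an endpoint $k_i>0$. Then $\Ad M=\mathrm{id}+O(|k-k_i|)$, so $\nu(k)-\nu(k_i)=O(|k-k_i|)$ on $(k_1,k_2)$. But $P\to0$ as $k\to k_i$, so $\partial_k\nu\to+\infty$ by \eqref{mono}. This is a contradiction.
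\end{proof}

Putting $\nu=m/n$ and $\eta=l/n$ gives the third line, and Theorem~\ref{thmA} is proved.
\end{proof}

\begin{Remark}
Formula \eqref{mono} can be seen as an elementary case of the period-preserving (Whitham) deformations of~\cite{GS}. Such deformations were applied to equivariant tori of constant mean curvature in~\cite{KSS}.
\end{Remark}

\subsection{Branches}

Fix a type and a pair $(m,n)$, and put $\nu=m/n$. By Lemma~\ref{A1}, the modulus of the corresponding closed curve is an analytic function $k(G)$ on an open interval. We call the resulting family a \emph{branch}. We shall need the quantity
\[
c=a+\frac{e}{4\pi}=\frac1{2\pi}\int_0^{2\pi}\big(\tfrac12\kappa^2+a\big)\dd s .
\]
In the wavelike case $c=r^2(2E/K-1)$. This vanishes at a single modulus $k_8$, that of the Euclidean figure eight, and it is positive exactly for $k<k_8$.

\begin{Lemma}\label{l:branch}
The branches have the following properties.
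\begin{enumerate}
\item[$(1)$] On an orbitlike branch, $k\to0$ as $G\to\nu^2-1$.
\item[$(2)$] On a spherical wavelike branch, $k\to0$ as $G\to\nu^2$. If $\nu<2$, then also $k\to0$ as $G\to(2-\nu)^2$.
\item[$(3)$] The hyperbolic and the spherical branches of $\mathrm W_{2n,n}$ join analytically at $G=0$, with $k(0)=k_8$.
\end{enumerate}
\end{Lemma}

\begin{proof}
At each of the values $G_*$ in (1) and (2) we have $\nu(0,G_*)=m/n$. For small $\delta>0$, it follows that $\nu(\delta,G)>m/n$ for $G$ near $G_*$. By monotonicity, $k(G)<\delta$.

For (3), fix $k_*\in(k_8,1)$ and let $h=t\sqrt P$, with $t$ given by \eqref{t}. This function is analytic near $[0,k_*]\times\{0\}$, and $h(k,0)=2\pi(2E/K-1)$ has a simple zero at $k_8$. So the zero set of $h$ is, near $(k_8,0)$, an analytic graph over the $G$-axis. For $G<0$, we have $\theta=h\sqrt{-G}$. For small $G>0$, the function $\nu+h\sqrt G/2\pi$ is a constant integer on $[0,k_*]$, and its value at $k=0$ is $2$. In both cases, $h=0$ is the closing condition for $\mathrm W_{2n,n}$.
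\end{proof}

Motion along a branch gives a useful variation. Denote by a dot the derivative with respect to a parameter on the branch, at a point where $G=G_0\neq0$. Multiply the lengths of the nearby curves by $\sigma=\sqrt{G/G_0}$, so that they all lie in $\Sigma_{G_0}$. They then have length $2\pi n\sigma$ and energy $ne/\sigma$, and they satisfy \eqref{EL} with the constant $a/\sigma^2$. Let $\psi$ be the normal velocity of this family. Differentiating \eqref{EL} and the length, we obtain
\begin{equation}\label{psi}
\J\psi=-(\dot a-2a\dot\sigma)\kappa,\qquad
\langle\kappa,\psi\rangle=-2\pi n\dot\sigma,\qquad
\dot\sigma=\frac{\dot G}{2G}.
\end{equation}
The first variation of $\En+\lambda L$ vanishes, so $\dot e-e\dot\sigma=-2\pi\lambda\dot\sigma$. That is,
\begin{equation}\label{edot}
\dot e=4\pi(c-G)\,\dot\sigma .
\end{equation}

\section{The Morse index}\label{s:index}

We begin with the circles, for which the computation is well known (cf.~\cite{AGM,KL,LS84}). Let $\mathrm C_m$ be the $m$-fold circle of total length $2\pi l$ in $\Sigma_G$, where $G=\pm1$. It has $\kappa^2+G=m^2/l^2$. It exists for all $l$ in $\Hy$ and for $l\le m$ in $\Sp$, where it is a geodesic if $l=m$.

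\begin{Proposition}\label{p:circle}
If $\mathrm C_m$ is not a geodesic, its index is twice the number of integers $j\ge1$ such that $j^2$ lies strictly between $m^2$ and $m^2-Gl^2$.
\end{Proposition}

\begin{proof}
Here $a=-\kappa^2/2$, so $\J=(\partial_s^2+\kappa^2)(\partial_s^2+\kappa^2+G)$. The functions $\cos(js/l)$ and $\sin(js/l)$, $j\ge1$, form a basis of $V$. They are eigenfunctions, with eigenvalue $l^{-4}(j^2-m^2+Gl^2)(j^2-m^2)$.
\end{proof}

\begin{thmx}\label{thmB}
Every noncircular closed elastica in $\Sp$ or $\Hy$ has nullity $3$, and its null space consists of the normal components of Killing fields. Its index does not depend on the length, and is given by
\[
\begin{array}{lll}
\text{in }\Sp\colon & \ind\mathrm O_{m,n}=2(m-n)-1, & \ind\mathrm W_{m,n}=2(m-n)-2;\\[3pt]
\text{in }\Hy\colon & \ind\mathrm O_{m,n}=2(n-m)-2, & \ind\mathrm W_{2n,n}=2n-2 .
\end{array}
\]
\end{thmx}

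\begin{proof}
Scaling changes neither index nor nullity, so we work with normalized elasticae on $\R/2\pi n\Z$. The proof rests on three lemmas.

\begin{lemmaB}\label{B1}
Let $0<k<1$ and $G\in\R$. If all solutions of \eqref{Kill} are $2\pi n$-periodic, then the null space of $\langle\J\varphi,\varphi\rangle$ on $V$ consists of their $\varphi$-components, and it has dimension $3$.
\end{lemmaB}

\begin{proof}[Proof of Lemma~\ref{B1}]
An element $\varphi$ of the null space is smooth, and satisfies $\langle\kappa,\varphi\rangle=0$ and $\J\varphi\in\R\kappa$. By the first condition, $\kappa\varphi$ has a periodic primitive $u$. By the second condition and \eqref{factor}, the periodic function
\[
f=\varphi''+(\kappa^2+G)\varphi+\kappa'u
\]
satisfies $\D f\in\R\kappa$.

The functions on $\R$ with this last property form a space of dimension $3$. Differentiating \eqref{EL} with respect to translation, modulus and scale, we find three of them:
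\[
\kappa',\qquad \partial_k\kappa,\qquad \kappa+s\kappa' .
\]
The first is odd and periodic. The second is even and periodic, and it is nonzero because $\partial_ke>0$. The third is unbounded. So they form a basis, and $f=\alpha\kappa'+\beta\,\partial_k\kappa$ for some constants $\alpha$ and $\beta$. Integrating by parts and using \eqref{EL},
\[
\frac n2\,\beta\,\partial_ke=\langle\kappa,f\rangle
=\big\langle\kappa''+\tfrac12\kappa^3+G\kappa,\varphi\big\rangle
=(G-a)\langle\kappa,\varphi\rangle=0 .
\]
Hence $\beta=0$. Replacing $u$ by $u-\alpha$, we get $f=0$. This says that $(u,\varphi,\varphi'+\kappa u)$ solves \eqref{Kill}.

Conversely, a periodic solution of \eqref{Kill} has $\langle\kappa,\varphi\rangle=0$ and $f=0$, so $\varphi$ lies in the null space. If $\varphi=0$, then $u$ and $w=\kappa u$ are both constant, and therefore both zero. The dimension is thus $3$.
\end{proof}

Let $\Pi$ be the orthogonal projection of $L^2(\R/2\pi n\Z)$ onto $\kappa^\perp$, and put
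\[
A=\Pi\J\Pi+(\mathrm{id}-\Pi).
\]
This operator is selfadjoint and bounded below, with domain $W^{4,2}$ and compact resolvent. Its numbers of negative and of zero eigenvalues are the index and the nullity of the curve. Its eigenvalues depend continuously on $(k,G)$. This remains true at $k=0$, because the line $\R\kappa$ converges smoothly to the constants in the orbitlike case, and to $\R\cos s$ in the wavelike case.

By Lemma~\ref{B1}, the index is constant along each branch. The lemma also applies at the junction in Lemma~\ref{l:branch}(3), since its hypothesis passes to the limit. So $\mathrm W_{2n,n}$ has the same index in $\Hy$ and in $\Sp$.

It remains to compute the index near the end $k=0$, $G=\nu^2$ of a spherical wavelike branch, and near the end $k=0$, $G=\nu^2-1$ of an orbitlike branch. At both ends, \eqref{Jac} becomes $(\partial_s^2+1)(\partial_s^2+\nu^2)$. Its eigenvalue on $\cos(js/n)$ and $\sin(js/n)$ is
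\begin{equation}\label{modes}
n^{-4}(j^2-n^2)(j^2-m^2),\qquad j\ge0 .
\end{equation}
Counted with multiplicity, $2|m-n|-2$ of these are negative and four are zero.

\begin{lemmaB}\label{B2}
In $\Sp$, the index of $\mathrm W_{m,n}$ is $2(m-n)-2$.
\end{lemmaB}

\begin{proof}[Proof of Lemma~\ref{B2}]
At $k=0$ the constraint removes the null function $\cos s$. So $A$ has $2(m-n)-2$ negative eigenvalues and a kernel of dimension $3$. For small $k>0$, exactly three eigenvalues are close to zero, and they all vanish by Lemma~\ref{B1}.
\end{proof}

\begin{lemmaB}\label{B3}
The index of $\mathrm O_{m,n}$ is $2|m-n|-2$ in $\Hy$ and $2|m-n|-1$ in $\Sp$.
\end{lemmaB}

\begin{proof}[Proof of Lemma~\ref{B3}]
At $k=0$ the constraint removes the constants, on which \eqref{modes} is positive. For small $k>0$, four eigenvalues of $A$ are close to zero. The others stay away from zero, and $2|m-n|-2$ of them are negative. By Lemma~\ref{B1}, three of the small eigenvalues vanish, and the fourth, $\zeta$, does not. We show that $\zeta$ has the sign of $-G$. This is an instance of exchange of stability~\cite{CR}, which we check directly.

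Take as parameter $\varepsilon=4q$, where $q$ is the nome. The Fourier series of $\dn$ gives
\[
\kappa=1+4\sum_{j\ge1}\frac{q^j}{1+q^{2j}}\cos js=1+\varepsilon\cos s+O(\varepsilon^2),
\]
so the mean of $\kappa$ is exactly $1$. By \eqref{EL}, $a$ is the mean of $-\kappa^3/2$. Hence
\[
a=-\tfrac12-\tfrac34\varepsilon^2+O(\varepsilon^3),\qquad e=2\pi+\pi\varepsilon^2+O(\varepsilon^3).
\]
At $\varepsilon=0$ we have $G/P=1/(1+G)$. So \eqref{mono} and \eqref{nu0} give
\[
\nu(\varepsilon,G)^2=1+G+\tfrac12\varepsilon^2+O(\varepsilon^3).
\]
All these functions are analytic. Along the branch, $G$ is therefore an analytic function of $\varepsilon$, with limit $\nu^2-1\neq0$, and
\[
\dot G=-\varepsilon+O(\varepsilon^2),\qquad
\dot a=-\tfrac32\varepsilon+O(\varepsilon^2),\qquad
\dot\sigma=-\frac{\varepsilon}{2G}+O(\varepsilon^2).
\]

Let $\psi$ be as in \eqref{psi}, and put $\varphi=\psi+\dot\sigma$. Since $\kappa$ has mean $1$, we have $\varphi\in V$. Since $\J\psi\in\R\kappa$, $\J1=1+G+O(\varepsilon)$ and $\Pi1=O(\varepsilon)$, we have
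\begin{equation}\label{small}
A\varphi=\dot\sigma\,\Pi\J1=O(\varepsilon^2).
\end{equation}
By the symmetry of $\J$ and \eqref{psi},
\begin{align}
\langle A\varphi,\varphi\rangle
&=\dot\sigma\langle1,\J\varphi\rangle
=2\pi n\dot\sigma\big(-\dot a+(2a+1+G+O(\varepsilon))\dot\sigma\big)\nonumber\\
&=2\pi n\dot\sigma\big(-\dot a+\tfrac12\dot G+O(\varepsilon^2)\big)
=-\frac{\pi n}{G}\,\varepsilon^2+O(\varepsilon^3).\label{sign}
\end{align}
Decompose $\varphi=\varphi_0+\varphi_1+\varphi_2$ according to the kernel of $A$, the $\zeta$-eigenspace, and the rest of the spectrum. By \eqref{small} and the spectral gap, both $A\varphi_2$ and $\varphi_2$ are $O(\varepsilon^2)$ in $L^2$. Thus
\[
\langle A\varphi,\varphi\rangle=\zeta\|\varphi_1\|^2+O(\varepsilon^4).
\]
Comparison with \eqref{sign} shows that $\zeta$ has the sign of $-G$.
\end{proof}

Lemmas~\ref{B1}--\ref{B3} prove Theorem~\ref{thmB}.
\end{proof}

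\begin{Remark}
At $G=0$, the proof shows that the $n$-fold Euclidean figure eight has index $2n-2$. This agrees with the stability theorem of~\cite{LS85}.
\end{Remark}

\section{Stable elasticae, minimizers and examples}\label{s:stable}

\subsection{Stability at fixed length}

The regular homotopy classes of closed curves in $\Hy$ are labeled by the rotation index, whose sign changes under reflections. In $\Sp$ there are two classes, \emph{even} and \emph{odd}, and $\mathrm C_m$ belongs to the class with the parity of $m$ (see~\cite{Sm}).

\begin{thmx}\label{thmC}
Let $l>0$, and consider closed curves of length $2\pi l$ up to equivalence.
\begin{enumerate}
\item[$(1)$] In $\Hy$, each regular homotopy class contains exactly one stable elastica, and it is the unique minimizer of $\En$ in the class. For rotation index $0$, it is the figure eight $\mathrm W_{2,1}$. For rotation index $\pm m$, $m\ge1$, it is
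\[
\mathrm C_m\quad\text{if }\ l^2\le2m+1,\qquad \mathrm O_{m,m+1}\quad\text{if }\ l^2>2m+1 .
\]
\item[$(2)$] In $\Sp$, the stable elasticae are the geodesic, if $l$ is an integer, the circles $\mathrm C_m$ with $l^2\le2m-1$, and the curves $\mathrm W_{n+1,n}$ with $|n-l|<1$.
\item[$(3)$] In $\Sp$, each regular homotopy class contains exactly one minimizer of $\En$. Let $m$ be the least integer with $m\ge l$ that has the parity of the class. The minimizer is $\mathrm C_m$ if $m=l$ or $m=1$, and $\mathrm W_{m,m-1}$ otherwise.
\end{enumerate}
\end{thmx}

\begin{proof}
The lists of stable curves follow from Theorem~\ref{thmA}, Theorem~\ref{thmB} and Proposition~\ref{p:circle}.

Next, we identify their classes. By Lemma~\ref{l:branch}, the branch of $\mathrm O_{m,n}$ converges smoothly to an $m$-fold circle, and the spherical branch of $\mathrm W_{m,n}$ converges to an $m$-fold geodesic. So these curves are regularly homotopic to $\mathrm C_m$. The hyperbolic curve $\mathrm W_{2,1}$ satisfies $\kappa(s+\pi)=-\kappa(s)$ in the normalized parameter. Hence an orientation-reversing isometry carries $\gamma(s)$ to $\gamma(s+\pi)$, and the rotation index is $0$.

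Each class contains a minimizer, by the usual direct method. Indeed, take a minimizing sequence with a fixed initial frame. A subsequence of the curvatures converges weakly in $L^2$, so the curves converge in $C^1$. The limit has the same length and class, and $\En$ is lower semicontinuous. A minimizer is a smooth elastica, and it is stable. This proves (1) and (2).

Statement (3) is clear if $m=l$. Otherwise the circles in the class are $\mathrm C_m,\mathrm C_{m+2},\dots$, and they satisfy
\[
L\,\En\ge4\pi^2(m^2-l^2),
\]
with equality only for $\mathrm C_m$. If $m=1$, the class has no other stable curve. If $m\ge2$, it has exactly one, namely $\mathrm W_{m,n}$ with $n=m-1$, for which $L\,\En=2\pi n^2e$. So it suffices to prove that $e<2\pi(\nu^2-G)$ along this branch, where $\nu=m/n\le2$.

Take $G$ as the parameter in \eqref{edot}:
\begin{equation}\label{deG}
\frac{\dd}{\dd G}(e+2\pi G)=\frac{2\pi c}{G}.
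\end{equation}
We claim that $c>0$ on the branch. Wherever $k\ge k_8$ we have $c\le0$, so $\dd e/\dd G<0$ and $\dd k/\dd G<0$. If $k(G_1)\ge k_8$ for some $G_1$, then $k$ increases strictly as $G$ decreases from $G_1$ to the lower end of the branch. By Lemma~\ref{l:branch}, its limit there is $0$ or $k_8$, which is a contradiction.

By \eqref{deG}, $e+2\pi G$ is strictly increasing. It tends to $2\pi\nu^2$ at the upper end $G=\nu^2$, and the required inequality follows.
\end{proof}

\subsection{Free elasticae}

A closed free elastica is critical for $\En$ with no constraint on the length. Its \emph{free index} is the index of $\langle\J\varphi,\varphi\rangle$ on all of $W^{2,2}(\R/L\Z)$.

\begin{Corollary}\label{c:free}
A noncircular closed free elastica is a curve $\mathrm O_{m,n}$ in $\Hy$ or a curve $\mathrm W_{m,n}$ in $\Sp$. Its free index is $2|m-n|-1$. In particular, it is never a local minimizer of $\En$.
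\end{Corollary}

\begin{proof}
We have $a=G$. If $G>0$, then $a>0$ and the curve is wavelike. If $G<0$ and the curve were wavelike, \eqref{t} would give $t>0$, and the curve would not close.

Let $\psi$ be as in \eqref{psi}, with $G$ as the parameter. Then $W^{2,2}=V\oplus\R\psi$, and the two summands are orthogonal for the Hessian. By Theorem~\ref{thmB}, it suffices to show that $\langle\J\psi,\psi\rangle<0$.

Since $a=G$, formula \eqref{edot} reads $\dot e=e\dot\sigma$. In particular $\dot k\neq0$, and
\[
\langle\J\psi,\psi\rangle=2\pi n\dot\sigma(\dot a-2a\dot\sigma)
=-4\pi n\,a\,\dot k^2\;\partial_k\log e\;\;\partial_k\log\frac{e}{\sqrt{|a|}} .
\]
In $\Sp$, we have $a>0$, and $e/\sqrt a=16(E-k_c^2K)/\sqrt{1-2k^2}$ has positive derivative. In $\Hy$, we have $a<0$ and $e/\sqrt{|a|}=8E/\sqrt{2-k^2}$. The derivative of this function has the sign of
\[
2E-(2-k^2)K=k^2\int_0^{\pi/2}\frac{\cos2x}{\sqrt{1-k^2\sin^2x}}\,\dd x<0 .
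\]
In both cases $\langle\J\psi,\psi\rangle<0$.
\end{proof}

\begin{Remark}
The closed free elasticae of $\Hy$ are the profile curves of the rotational minimal tori of the 3-sphere. For these curves, the free index can also be approached through Weiner's second variation formula for the Willmore functional~\cite{We}.
\end{Remark}

Closed curves in $\Hy$ satisfy $\En\ge4\pi$ by~\cite{LS84}, and those of rotation index zero satisfy $\En\ge16$ by~\cite{MS}. For the classes not covered by these two sharp bounds, we obtain the following.

\begin{Corollary}
A closed curve in $\Hy$ of rotation index $\pm m$, $m\ge2$, satisfies $\En>8(m+1)$. The constant is optimal.
\end{Corollary}

\begin{proof}
Let $f(l)$ be the least energy in the class at length $2\pi l$. By Theorem~\ref{thmC} and Lemma~\ref{l:branch}, $f$ is continuous. For small $l$ it equals $2\pi(m^2+l^2)/l$, which tends to $\infty$ as $l\to0$. For large $l$, it equals $ne/\eta$, where $n=m+1$, $\eta=l/n$ and $\eta_-<\eta<\eta_+$. As $l\to\infty$, these inequalities force $k\to1$ and $\eta/r\to1$. Since $e=8rE$, we get $f(l)\to8(m+1)$.

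Suppose that $f(l)\le8(m+1)$ for some $l$. Then $f$ attains its infimum, and the corresponding curve is a free elastica of free index zero. By Corollary~\ref{c:free}, it is an $m$-fold circle. Being free, it has $\kappa^2=2$ and energy $4\pi m$. But $4\pi m>8(m+1)$ for $m\ge2$, which is a contradiction.
\end{proof}

\subsection{Examples}

\begin{Example}
Take $l=2$ in $\Hy$. The only orbitlike closed elastica is $\mathrm O_{1,2}$, and it minimizes the energy for rotation index $1$. The circle $\mathrm C_1$ has index $2$. For rotation index $m\ge2$, the minimizer is $\mathrm C_m$. For rotation index $0$, the critical curves are $\mathrm W_{2,1},\mathrm W_{4,2},\mathrm W_{6,3},\dots$, with indices $0,2,4,\dots$.
\end{Example}

\begin{Example}
Take $l=5/2$ in $\Sp$. The minimizer is $\mathrm W_{3,2}$ in the odd class and $\mathrm W_{4,3}$ in the even class. The circle $\mathrm C_3$ has index $2$. The circles $\mathrm C_m$ with $m\ge4$ are stable, but they are not minimizers. Each of them is accompanied in its class by the curve $\mathrm O_{m,m-1}$, and these are the only closed elasticae of this length with index $1$.
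\end{Example}

\end{document}
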